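\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[lemma]{Question}

\begin{document}
\title{Blocking sets beyond the classical bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorem of Jamison and Brouwer--Schrijver, a set that meets every codimension-$2$ affine subspace of $\F_q^k$ has more than $(q^2-1)(k-1)$ points. We show that for large $k$ it has at least $(q^2+cq)k$ points, where $c>0$ is an absolute constant and $q\geq 4$ is even or sufficiently large. This answers a question of Bishnoi, D'haeseleer, Gijswijt and Potukuchi for all but finitely many $q$, and it improves the classical lower bound in every fixed codimension $s\geq 2$.

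We also improve Ball's 1996 lower bound on $t$-fold blocking sets in $\PG(2,p)$, $p$ prime, by a constant factor for every fixed $t\geq 2$. In particular, a strong blocking set in $\PG(2,p)$ has more than $(5+\sqrt7)p/3$ points.

Finally, for $k\leq p^{1/3}$ we block all lines of $\F_p^k$ with $O(\sqrt{k\log k}\,\log p)\,p^{k-1}$ points. Hence the probabilistic upper bound on affine blocking sets can be off by a power of the dimension.
\end{abstract}

\section{Introduction}

How many points are needed to meet all subspaces of a given dimension in a finite space? In projective spaces the answer has long been known, but in affine spaces it is open in almost every case. An \textit{$s$-blocking set} in $\F_q^k$ is a set that meets every affine subspace of codimension $s$, and we write $b_q(k,s)$ for the minimum size of such a set. Jamison~\cite{Jamison} and Brouwer and Schrijver~\cite{BS} showed that $b_q(k,1)=(q-1)k+1$. A well-known consequence (see~\cite{BallSurvey}) is
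\begin{equation}\label{eq:classical}
b_q(k,s)\geq (q^s-1)(k-s+1)+1 .
\end{equation}
In the other direction, Bishnoi, D'haeseleer, Gijswijt and Potukuchi~\cite{BDGP} used random subspaces to prove, for $q\geq3$ and $s\geq2$, that
\begin{equation}\label{eq:random}
b_q(k,s)\leq (q^s-1)\,\frac{s(k-s)+s+2}{\log_q\frac{q^4}{q^3-q+1}}+1 .
\end{equation}

The same authors improved \eqref{eq:classical} for blocking sets that are unions of lines through the origin. These correspond to strong blocking sets in $\PG(k-1,q)$ and, for $s=2$, to minimal codes. Over $\F_2$ this is no restriction. For $q\geq 3$ it is, and \eqref{eq:classical} has remained the best general lower bound for fixed $q$ and $s$ (see~\cite{GRSZ} for a recent account). They asked~\cite[Question 7.2]{BDGP} whether for every $q$ there is a constant $C_q>1$ with $b_q(k,2)\geq C_qq^2k$ for all large $k$. Our main result answers this positively for all but finitely many~$q$.

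\begin{thm}\label{thm:affine}
There are absolute constants $c>0$ and $q_0$ with the following property. If $q\geq4$ is even, or $q\geq q_0$, then for all sufficiently large $k$,
\[ b_q(k,2)\geq (q^2+cq)k . \]
Consequently, $b_q(k,s)\geq (q^s+cq^{s-1})(k-s+2)$ whenever $s\geq2$ and $k-s$ is sufficiently large in terms of~$q$.
\end{thm}

For even $q$ this is a short application of the binary MRRW bound. For odd $q$ the analogous eigenvalue argument does not give the term $cq$, and we need an additional idea. We show that if that argument is nearly tight for a blocking set, then all small induced subgraphs of the associated Cayley graph have nearly minimal spectral radius. We then show that this is incompatible with the asymmetry that the blocking property forces on the spectrum.

Our second result shows that \eqref{eq:random} does not always have the right order of magnitude.

\begin{thm}\label{thm:lines}
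There is an absolute constant $C$ such that for every prime $p$ and $2\leq k\leq p^{1/3}$,
\[ b_p(k,k-1)\leq C\sqrt{k\ln k}\,\ln p\cdot p^{k-1}. \]
\end{thm}

In this range both \eqref{eq:random} and the union of the coordinate hyperplanes give order $kp^{k-1}$; see~\cite{Kovacs} for a lower-order improvement when $k=3$. For $k=\lfloor p^{1/3}\rfloor$ we gain a factor $k^{1/2-o(1)}$. The construction is based on the polynomials that F\"uhrer and Taranchuk~\cite{FT} used to build large line-free sets.

\subsection{Strong blocking sets in planes of prime order}

A \textit{$t$-fold blocking set} in $\PG(2,q)$ is a set with at least $t$ points on every line. For $t=2$ these are the strong blocking sets of the plane, and their minimum size $b_q^*(3,1)$ is the length of a shortest minimal code of dimension $3$ (see~\cite{ABNR}). Extending work of Blokhuis~\cite{Blokhuis}, Ball~\cite{Ball} proved that for a prime $p>3$ and $2\leq t<p/2$, a $t$-fold blocking set in $\PG(2,p)$ has at least $(t+\frac12)(p+1)$ points. We know of no later improvement of the constant $\frac12$ for any fixed $t$. The smallest known examples for $t=2$ have $3p$ points, or $3p-1$ for a few primes~\cite{CH}.

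\begin{thm}\label{thm:plane}
Let $p$ be an odd prime, let $2\leq t\leq p$, and let $\delta_t$ be the positive root of $(t+1)\delta^2+t\delta=t$. Every $t$-fold blocking set in $\PG(2,p)$ has more than $(t+\delta_t)p$ points. In particular,
\[ b_p^*(3,1)>\frac{5+\sqrt7}{3}\,p>2.548\,p . \]
\end{thm}

The constants $\delta_t$ increase from $\delta_2=0.548\ldots$ to $(\sqrt5-1)/2=0.618\ldots$.

None of these results closes the corresponding gap. In particular, the bounds on $b_q(k,2)$ still differ by a factor of about $2$, and we obtain no new bound on trifferent codes.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects the known results that we use. We prove Theorem~\ref{thm:affine} in Section~\ref{sec:affine}, Theorem~\ref{thm:lines} in Section~\ref{sec:upper}, and Theorem~\ref{thm:plane} in Section~\ref{sec:strong}. These three sections are independent of each other.

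\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a power of the prime $p$ and $\Tr:\F_q\to\F_p$ is the trace. A $2$-blocking set meets every affine hyperplane in a $1$-blocking set of that hyperplane. The theorem of Jamison and Brouwer--Schrijver therefore gives the following.

\begin{lemma}\label{lem:jamison}
A $2$-blocking set in $\F_q^k$ has more than $(q-1)(k-1)$ points on every affine hyperplane.
\end{lemma}

\subsection{Codes and characters}

Let $H_2$ be the binary entropy function.

\begin{thm}[MRRW bound~\cite{MRRW}]\label{thm:mrrw}
A family of binary codes with length tending to infinity, asymptotic rate $R$ and asymptotic relative distance at least $(1-\beta)/2$, where $0\leq\beta\leq1$, satisfies
$R\leq H_2\bigl((1-\sqrt{1-\beta^2})/2\bigr)$.
\end{thm}

Let $\chi(t)=\exp(2\pi i\Tr(t)/p)$. The characters of $\F_q^k$ are the maps $z\mapsto\chi(f\cdot z)$ with $f\in\F_q^k$. The symbols $\E$ and $\Pr$ refer to a uniformly random $f\in\F_q^k$. Inner products and norms of functions of $z$ use the counting measure.

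For functions of $f$, we write $\Psi\succeq\Psi'$ if $\Psi-\Psi'$ is a nonnegative combination of the functions $f\mapsto\chi(f\cdot z)$. The functions $\Psi\succeq0$ are closed under sums and products, and they satisfy $\E\Psi\geq0$.

\subsection{Polynomials}

\begin{thm}[see~\cite{BallSerra}]\label{thm:null}
If $R\in\F_p[f_1,\dots,f_k]$ vanishes with multiplicity at least $t$ at every point of $\F_p^k$, then
$R=\sum_{|\alpha|=t}G_\alpha\prod_i(f_i^p-f_i)^{\alpha_i}$
for some polynomials $G_\alpha$ of degree at most $\deg R-tp$.
\end{thm}

Let $\mathcal D_j(a,X)$ be the Dickson polynomial of degree $j$ with parameter $a$, so that $\mathcal D_j(0,X)=X^j$.

\begin{thm}[Fried; see~\cite{Turnwald}]\label{thm:fried}
Let $g\in\F_p[X]$ have prime degree $j<p$. Then $(g(X)-g(Y))/(X-Y)$ is absolutely irreducible, or $g=a_1\mathcal D_j(a_2,X+a_3)+a_4$ for some $a_1,\dots,a_4\in\F_p$.
\end{thm}

We also use the Weil bound: an absolutely irreducible plane curve of degree at most $D$ over $\F_p$, possibly singular, has at most $p+1+D^2\sqrt p$ rational points~\cite{AP}.

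\section{Lower bounds on affine blocking sets}\label{sec:affine}

In this section we prove Theorem~\ref{thm:affine}. Its second statement follows from the first, because an $s$-blocking set meets each of the $q^{s-2}$ cosets of a subspace of dimension $k-s+2$ in a $2$-blocking set of that coset.

\subsection{Even characteristic}

Let $q=2^r$ with $r\geq2$. Suppose that for infinitely many $k$ there is a $2$-blocking set $B\subseteq\F_q^k$ of size at most $(q^2+q/100)k$. By adding points we may assume that $|B|=\lfloor(q^2+q/100)k\rfloor$.

By Lemma~\ref{lem:jamison}, the binary word $(\Tr(f\cdot x))_{x\in B}$ has weight at least $\frac q2(q-1)(k-1)$ for every $f\neq0$. As $f$ ranges over $\F_q^k$, these words form binary linear codes of rate at least $0.99r/q^2$ and asymptotic relative distance at least $(1-\beta)/2$, where $\beta=1.01/q$. Since $q\geq4$,
\[ \frac{1-\sqrt{1-\beta^2}}2=\frac{\beta^2}{2(1+\sqrt{1-\beta^2})}\leq\frac{0.26}{q^2}. \]
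Theorem~\ref{thm:mrrw} and the inequality $H_2(\tau)\leq\tau\log_2(e/\tau)$ now give $0.99r\leq0.26(2r+3.4)$. This is false for $r\geq2$. Hence Theorem~\ref{thm:affine} holds for even $q\geq4$ with $c=1/100$.

\subsection{Odd characteristic: the setup}

We first fix the constants. For $0<\beta\leq w$, put
\[ g(\beta,w)=\arcosh\left(1+\frac{2(w-\beta)}{\beta+\min(\beta,1/2)}\right). \]
Then $g(\beta,1)\geq\arcosh(1/\beta)$, with strict inequality for $1/2<\beta<1$. Therefore
\[ \int_0^1g(\sqrt h,1)\,dh>\int_0^1\arcosh(h^{-1/2})\,dh=\int_0^\infty\frac{dy}{\cosh^2y}=1 . \]
Passing to a Riemann sum and using continuity, we find an integer $N$ and a number $0<\eta<1/N$ such that the numbers $\beta_i=\sqrt{i/N+\eta}$ satisfy
\begin{equation}\label{eq:eta}
\beta_{N-1}<1-\eta,\qquad \frac1N\sum_{i=1}^{N-1}g(\beta_i,1-\eta)>1+2\eta .
\end{equation}
Let $\eps=\eta/10$. Let $q$ be odd and sufficiently large in terms of $\eps$; in particular $q\geq e^{20/\eps}$. Let $k$ be sufficiently large in terms of $q$. The notation $o(1)$ refers to $k\to\infty$ with $q$ fixed.

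Suppose, for a contradiction, that $B\subseteq\F_q^k$ is a $2$-blocking set of size $n=\lfloor(q^2+\eps q)k\rfloor$. Put $b=(1+2\eps)qk$. For $\lambda\in\{1,2\}$, define the symmetric operator
\[ (A_\lambda\psi)(z)=\frac1{2b}\sum_{x\in B}\bigl(\psi(z+\lambda x)+\psi(z-\lambda x)\bigr). \]
Its eigenvalue on the character indexed by $f$ is
\[ Z_\lambda(f)=\frac1b\sum_{x\in B}\re\chi(\lambda f\cdot x), \]
and its norm is $Z_\lambda(0)=n/b\leq2q$. Let $M=\frac23A_1+\frac13A_2$. The eigenvalues of $M$ are the values of $W=\frac23Z_1+\frac13Z_2$.

\begin{lemma}\label{lem:spectrum}
For every $f\neq0$, we have $|Z_\lambda(f)|\leq1$, $W(f)\geq-1/2$ and $W(f)\geq2Z_1(f)-1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:jamison}, every affine hyperplane contains at least $(n-b)/q$ points of $B$. So
\[ \pi(t)=\frac1b\left(|\{x\in B:f\cdot x=t\}|-\frac{n-b}q\right) \]
is a probability distribution on $\F_q$. Since $q$ is odd, $\sum_t\chi(\lambda t)=0$ for both values of $\lambda$. Thus, with $y=\re\chi(t)$, the numbers $Z_1(f)$ and $Z_2(f)$ are the $\pi$-averages of $y$ and $2y^2-1$. The claims follow from $|y|\leq1$ and
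\[ \tfrac23y+\tfrac13(2y^2-1)=\tfrac23\left(y+\tfrac12\right)^2-\tfrac12=2y-1+\tfrac23(y-1)^2 .\qedhere \]
\end{proof}

We will derive incompatible upper and lower bounds on the probability that $W$ is close to~$1$.

\subsection{The spectral radius of small sets}

Let $\Omega_m$ be the set of sums of at most $m$ elements of $\pm B\cup\pm2B$, with repetitions allowed. For integers $0\leq m\leq k/2$,
\begin{equation}\label{eq:ball}
|\Omega_m|\leq\binom{4n+m}{m}\leq\frac{(5q^2k)^m}{m!}\leq q^{2m}e^{5k}\leq q^{2m+\eps k/4}.
\end{equation}
For a probability distribution $\rho$ on $\F_q^k$ and $y\in\F_q^k$, let
\[ F_y(\rho)=\sum_z\sqrt{\rho(z)\rho(z+y)},\qquad\text{so that}\qquad \langle\sqrt\rho,A_\lambda\sqrt\rho\rangle=\frac1b\sum_{x\in B}F_{\lambda x}(\rho). \]
The functional $F_y$ is concave and translation invariant. Hence it does not decrease when $\rho$ is convolved with a probability distribution. The next lemma gives a quantitative increase, in the spirit of Stam's inequality for Fisher information~\cite{Stam}.

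\begin{lemma}\label{lem:smooth}
Let $0\leq u\leq1/4$ and $\gamma_y=(1-2u)\delta_0+u\delta_y+u\delta_{-y}$. Then
\[ F_y(\rho*\gamma_y)\geq(1-2\sqrt u)\sqrt{F_y(\rho)^2+4u}. \]
\end{lemma}
\begin{proof}
Write $F=F_y(\rho)$, $r=\rho(z)$ and $r'=\rho(z+y)$. The product of the values of $\rho*\gamma_y$ at $z$ and $z+y$ is at least
\[ (1-2u)^2(r+ur')(r'+ur)\geq(1-2u)^2\bigl(rr'+u\max(r,r')^2\bigr). \]
Also $\sum_z\max(r,r')=2-\sum_z\min(r,r')\geq2-F$. By the triangle inequality in $\mathbb R^2$,
\[ F_y(\rho*\gamma_y)\geq(1-2u)\sqrt{F^2+u(2-F)^2}. \]
Since $4uF\leq\sqrt u\,(F^2+4u)$, the expression under the root is at least $(1-\sqrt u)(F^2+4u)$. Finally, $(1-2u)(1-\sqrt u)^{1/2}\geq1-2\sqrt u$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $0\leq h\leq1-\eps$, and let $\psi$ be a real function supported on at most $q^{hk}$ points. Then
\[ |\langle\psi,A_\lambda\psi\rangle|\leq\sqrt{h+6\eps}\,\|\psi\|^2\qquad(\lambda=1,2). \]
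\end{lemma}
\begin{proof}
The projection of any function $\varphi$ onto the constants has squared norm at most $q^{-k}|\supp\varphi|\,\|\varphi\|^2$. So Lemma~\ref{lem:spectrum} gives
\begin{equation}\label{eq:trivial}
\langle\varphi,A_\lambda\varphi\rangle\leq(1+o(1))\|\varphi\|^2\qquad\text{if }|\supp\varphi|\leq q^{(1-\eps/2)k}.
\end{equation}

As $A_\lambda$ has nonnegative entries, we may assume that $\psi\geq0$ and $\|\psi\|=1$. Put $\rho=\psi^2$, $a=\langle\psi,A_\lambda\psi\rangle$ and $u=(1-h-\eps)/(4q^2)$. Let $\sigma$ be the convolution of $\rho$ with all the distributions $\gamma_{\lambda x}$, $x\in B$.

A sample from $\sigma$ is a sample from $\rho$ followed by a binomially distributed number of steps $\pm\lambda x$. This number has mean $2un\leq(1-h-\eps+\eps/q)k/2$ and variance at most $k$. With probability $1-o(1)$ it is therefore at most $(1-h-3\eps/4)k/2$. By \eqref{eq:ball}, the distribution $\sigma$ has mass $1-o(1)$ on a set of size at most $q^{(1-\eps/2)k}$. Applying \eqref{eq:trivial} to the restriction of $\sqrt\sigma$ to this set, and using $\|A_\lambda\|\leq2q$, we get
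\[ \langle\sqrt\sigma,A_\lambda\sqrt\sigma\rangle\leq1+o(1). \]

On the other hand, $F_{\lambda x}(\sigma)\geq F_{\lambda x}(\rho*\gamma_{\lambda x})$ for each $x\in B$. By Lemma~\ref{lem:smooth} and the triangle inequality in $\mathbb R^2$,
\[ \langle\sqrt\sigma,A_\lambda\sqrt\sigma\rangle\geq\frac{1-1/q}b\sum_{x\in B}\sqrt{F_{\lambda x}(\rho)^2+4u}\geq\left(1-\frac1q\right)\sqrt{a^2+\frac{4un^2}{b^2}} . \]
Here $4un^2/b^2\geq(1-h-\eps)/(1+2\eps)^2\geq1-h-5\eps$. Since $q$ and $k$ are large, we conclude that $a^2+1-h-5\eps\leq1+\eps$.
\end{proof}

\subsection{Counting large eigenvalues}

For the upper bound we use Chebyshev polynomials, as in Carne's estimate for random walks~\cite{Carne}, but on a growing sequence of intervals. The bound $W\geq-1/2$ shortens the later intervals, and this is the source of our gain.

\begin{lemma}\label{lem:uppertail}
$\Pr[W\geq1-\eta]\leq e^{-(1+\eta)k}$.
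\end{lemma}
\begin{proof}
Let $m=\lfloor k/(2N)\rfloor$. For $1\leq i\leq N-1$, let $M_i$ be the principal submatrix of $M$ indexed by $\Omega_{im}$. By \eqref{eq:ball} and Lemma~\ref{lem:small} with $h=i/N+\eps/4$, we have $\|M_i\|\leq\beta_i$. By Lemma~\ref{lem:spectrum} and $W(0)>0$, all eigenvalues of $M$ are at least $-1/2$, and hence so are those of $M_i$. The spectrum of $M_i$ thus lies in
\[ I_i=[-\min(\beta_i,1/2),\,\beta_i]. \]
Let $P_i$ be the Chebyshev polynomial of degree $m$, composed with the increasing affine bijection $I_i\to[-1,1]$. Then $\|P_i(M_i)\|\leq1$, and
\[ P_i(w)=\cosh\bigl(m\,g(\beta_i,w)\bigr)\geq\tfrac12e^{m\,g(\beta_i,1-\eta)}\qquad\text{for }w\geq1-\eta. \]

Let $\psi_0=\delta_0$ and $\psi_i=P_i(M)\psi_{i-1}$. By induction, $M^j\psi_{i-1}$ is supported on $\Omega_{im}$ for all $j\leq m$. So $\psi_i=P_i(M_i)\psi_{i-1}$, and $\|\psi_{N-1}\|\leq1$. By Parseval's identity and \eqref{eq:eta},
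\[ 1\geq\E\prod_{i=1}^{N-1}P_i(W)^2\geq4^{-N}e^{2mN(1+2\eta)}\Pr[W\geq1-\eta]. \]
Since $2mN\geq k-2N$, the lemma follows.
\end{proof}

The lower bound is a counting version of the eigenvalue proof of the MRRW bound due to Friedman and Tillich~\cite{FrT}; see also~\cite{NS}.

\begin{lemma}\label{lem:lowertail}
$\Pr[f\neq0\text{ and }Z_1(f)\geq1-5\eps]\geq e^{-(1+8\eps)k}$.
\end{lemma}
\begin{proof}
Let $y_x(f)=\re\chi(f\cdot x)$, and define functions $E_j$ of $f$ by
\[ \prod_{x\in B}\left(1+\frac{\zeta y_x}q\right)=\sum_jE_j\zeta^j . \]
Put $J=\lceil(1-\eps)k/2\rceil$, $L=\lfloor\sqrt k\rfloor$ and
\[ \Psi=\sum_{i=1}^{L-1}\sin(\pi i/L)\,E_{J+i}\succeq0 . \]
We prove four estimates on $\Psi$.

First, since $y_x\succeq0$ and $y_x^2\succeq\frac12$, expanding the product $(\sum_xy_x)E_j$ gives
\[ bZ_1E_j\succeq q(j+1)E_{j+1}+\frac{n-j+1}{2q}E_{j-1}. \]
For $J<j<J+L$, both coefficients are at least $(1-\eps)qk/2$. Hence $bZ_1\Psi\succeq(1-\eps)qk\cos(\pi/L)\Psi$, and so $Z_1\Psi\succeq(1-4\eps)\Psi$. Multiplying by $\Psi$ and averaging, we get
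\begin{equation}\label{eq:rayleigh}
\E[Z_1\Psi^2]\geq(1-4\eps)\,\E[\Psi^2].
\end{equation}

Second, let $j=J+1$. Then $E_j^2\succeq\binom nj(2q^2)^{-j}$ and $n-j\geq2q^2j$, so
\begin{equation}\label{eq:norm}
\E[\Psi^2]\geq\sin^2(\pi/L)\,\frac{j^j}{j!}\geq e^{(1/2-\eps)k}.
\end{equation}

Third, $E_j(0)=q^{-j}\binom nj\leq(2qk)^j/j!\leq q^je^{2k}$ for every $j$. Since $2(J+L)\leq(1-\eps/2)k$ and $q^{\eps/2}\geq e^{10}$,
\begin{equation}\label{eq:zero}
q^{-k}Z_1(0)\Psi(0)^2=o(1).
\end{equation}

Fourth, let $f\neq0$ and $\zeta=e^{i\theta}$. By Lemma~\ref{lem:spectrum}, we have $|\sum_xy_x|\leq b$ and $\sum_xy_x^2=(n+bZ_2)/2=q^2k/2+O(qk)$. Using $\ln|1+w|\leq\re(w-w^2/2)+|w|^3$ for $|w|\leq1/2$, we obtain
\[ \sum_{x\in B}\ln\left|1+\frac{\zeta y_x}q\right|\leq(1+2\eps)k|\cos\theta|-\frac k4\cos2\theta+O(k/q)\leq\left(\frac34+3\eps\right)k . \]
Here the implied constants are absolute, and we used $|\cos\theta|-\frac14\cos2\theta=\frac34-\frac12(1-|\cos\theta|)^2$. Cauchy's estimate gives $|E_j(f)|\leq e^{(3/4+3\eps)k}$ for all $j$, so
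\begin{equation}\label{eq:sup}
\Psi(f)^2\leq k\,e^{(3/2+6\eps)k}\qquad(f\neq0).
\end{equation}

Let $\tau$ be the probability in the statement. Combining \eqref{eq:rayleigh}--\eqref{eq:sup},
\[ \eps\,e^{(1/2-\eps)k}\leq\E\bigl[(Z_1-1+5\eps)\Psi^2\bigr]\leq5\eps\,\tau\,k\,e^{(3/2+6\eps)k}+o(1). \]
Hence $\tau\geq e^{-(1+8\eps)k}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
If $f\neq0$ and $Z_1(f)\geq1-5\eps$, then $W(f)\geq1-10\eps=1-\eta$ by Lemma~\ref{lem:spectrum}. Lemmas~\ref{lem:uppertail} and~\ref{lem:lowertail} therefore give $e^{-(1+8\eps)k}\leq e^{-(1+10\eps)k}$, a contradiction. So for large odd $q$ and large $k$ there is no $2$-blocking set of size $\lfloor(q^2+\eps q)k\rfloor$, and hence no smaller one. Together with the even case, this proves the theorem with $c=\min(\eps,1/100)$.
\end{proof}

\section{Upper bounds on blocking sets}\label{sec:upper}

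To prove Theorem~\ref{thm:lines}, we use a sum of norm forms of distinct degrees, following~\cite{FT}. Such a polynomial is constant on no line. The point here is that it has far fewer distinct restrictions to lines than there are lines, so a union bound over the restrictions is much cheaper.

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
We may assume that $p$ is large. By Chebyshev's estimates, there is an integer $D=O(\sqrt{k\ln k})$ such that the primes $j\leq D$ sum to at least $k$. Note that $D\geq2$ and $D^4\leq p$. Embed $\F_p^k$ linearly in $\bigoplus_j\F_{p^j}$, where $j$ runs over these primes, and let
\[ P(x)=\sum_jN_{\F_{p^j}/\F_p}(x_j). \]
If $v\neq0$, then $P(a+Xv)$ is a polynomial in $X$ whose degree is the largest $j$ with $v_j\neq0$. It thus belongs to the set $\mathcal G$ of polynomials in $\F_p[X]$ of prime degree at most $D$.

Every $g\in\mathcal G$ takes at least $p/D$ values on $\F_p$. By Theorem~\ref{thm:fried} and the Weil bound, for all but at most $Dp^4$ of these polynomials, the equation $g(x)=g(y)$ has at most $2p+1+D^2\sqrt p\leq4p$ solutions. By the Cauchy--Schwarz inequality, such a polynomial takes at least $p/4$ values.

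Let $I$ consist of $m=\lceil9D\ln p\rceil$ independent uniformly random elements of $\F_p$. The probability that $I$ misses the image of some $g\in\mathcal G$ is at most
\[ p^{D+1}e^{-m/4}+Dp^4e^{-m/D}<1 . \]
Fix a set $I$ that meets all these images. Since $\mathcal G$ is closed under adding constants, $P^{-1}(I+\gamma)$ meets every line, for each $\gamma\in\F_p$. The average size of these sets is $|I|p^{k-1}$, so $b_p(k,k-1)\leq mp^{k-1}$.
\end{proof}

\section{Lower bounds on strong blocking sets}\label{sec:strong}

In this section we prove Theorem~\ref{thm:plane}. Let $B$ be an inclusion-minimal $t$-fold blocking set in $\PG(2,p)$, of size $n=tp+e$. We must show that $e>\delta_tp$. Since $\delta_t<2/3$, we may assume that $e\leq p-2$. Then some point lies outside $B$, and the lines through it show that $e\geq t$.

Call a line \textit{long} if it contains more than $t$ points of $B$. By minimality, every point of $B$ lies on a line that is not long. We bound the total number of long lines from above by B\'ezout's theorem, a tool that Sz\H{o}nyi~\cite{Szonyi} applied to R\'edei polynomials. We bound the number of long lines through a point of $B$ from below by R\'edei's lacunary polynomial argument, as in~\cite{Ball,Blokhuis}. The improvement comes from comparing these two counts.

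Choose a vector for each point of $B$, and let $R(f)=\prod_{x\in B}(f\cdot x)\in\F_p[f_1,f_2,f_3]$. The multiplicity of $R$ at a nonzero $f\in\F_p^3$ is the number of points of $B$ on the line $f^\perp$. So Theorem~\ref{thm:null} applies, with $\deg G_\alpha\leq e\leq p-2$. Let $A_\alpha$ be the homogeneous part of $G_\alpha$ of degree $e$. Collecting first the terms whose degree is congruent to $n$ modulo $p-1$, and then those of degree $n$, gives
\begin{equation}\label{eq:redei}
R=\sum_{|\alpha|=t}A_\alpha\prod_{i=1}^3(f_i^p-f_i)^{\alpha_i}=\sum_{|\alpha|=t}A_\alpha\prod_{i=1}^3f_i^{p\alpha_i}.
\end{equation}

\begin{lemma}\label{lem:fewlong}
There are at most $e^2$ long lines.
\end{lemma}
\begin{proof}
Let $f\in\F_p^3$ be nonzero. By \eqref{eq:redei}, the part of $R(f+u)$ of degree $t$ in $u$ is $\sum_\alpha A_\alpha(f)(-u)^\alpha$. So $f^\perp$ is long if and only if all the forms $A_\alpha$ vanish at $f$.

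An irreducible common factor of these forms over $\overline{\F}_p$ would divide $R$, so it would equal $f\cdot x$ for some $x\in B$. Every line through $x$ would then be long, which is false. Hence two suitable $\overline{\F}_p$-linear combinations of the $A_\alpha$ are coprime, and B\'ezout's theorem gives the claim.
\end{proof}

\begin{lemma}\label{lem:manylong}
Every point of $B$ lies on at least $p-e+2$ long lines.
\end{lemma}
\begin{proof}
Choose coordinates such that the point is $x=(0,0,1)$ and the line $(1,0,0)^\perp$ has exactly $t$ points of $B$. The other lines through $x$ are $(r,1,0)^\perp$ with $r\in\F_p$. Let $m_r$ be the number of points of $B$ on $(r,1,0)^\perp$. The polynomial
\[ G(T)=\frac{\partial R}{\partial f_3}(T,1,0)=\prod_{y\in B\setminus\{x\}}(Ty_1+y_2) \]
has degree $n-t$ and is a scalar multiple of $\prod_r(T-r)^{m_r-1}$. By the last expression in \eqref{eq:redei}, every exponent that occurs in $G$ leaves a remainder of at most $e-1$ modulo $p$.

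The polynomial $H=G/(T^p-T)^{t-1}$ is a scalar multiple of $\prod_r(T-r)^{m_r-t}$ and has degree $p+e-t$. Write $H=T^pu+v$ with $\deg u=e-t$ and $\deg v<p$. The exponents in $(T^p-T)^{t-1}T^pu$ leave remainders of at most $e-1$, and hence so do those in $(T^p-T)^{t-1}v$. The leading term of the latter shows that $\deg v\leq e-1$.

Let $w=uH'-u'H=uv'-u'v$. If $w=0$, then $v/u\in\F_p(T^p)$. As $u$ and $v$ have degree less than $p$, this forces $v=\gamma u$ for some $\gamma\in\F_p$. Then $H=(T+\gamma)^pu$, and some line has at least $p+t>p+1$ points, which is absurd.

So $w$ is nonzero, of degree at most $2e-t-2$. It is divisible by $(T-r)^{m_r-t-1}$ whenever $m_r>t$. If $x$ lies on $\ell$ long lines, it follows that $p+e-t-\ell\leq2e-t-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Summing over all lines $L$ of the plane,
\[ \sum_L(|L\cap B|-t)=n(p+1)-t(p^2+p+1)=e(p+1)-t . \]
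Only long lines contribute to this sum. By Lemmas~\ref{lem:fewlong} and~\ref{lem:manylong},
\[ (tp+e)(p-e+2)\leq\sum_{L\text{ long}}|L\cap B|\leq e(p+1)-t+te^2 . \]
Rearranging gives $(t+1)e^2+tpe\geq tp^2+2tp+e+t>tp^2$, and so $e>\delta_tp$.
\end{proof}

\section{Conclusion}

We have improved the general lower bound on affine blocking sets, the lower bound on multiple blocking sets in planes of prime order, and the upper bound on sets that block all affine lines. Theorem~\ref{thm:affine} leaves the question from~\cite{BDGP} open for $q=2$ and for the odd $q$ below a large absolute constant. Moreover, it only gives $C_q=1+c/q$.

\begin{ques}
Is there an absolute constant $C>1$ such that $b_q(k,2)\geq Cq^2k$ for every large $q$ and all sufficiently large $k$?
\end{ques}

The proof of Theorem~\ref{thm:lines} relies on the fact that a univariate polynomial of degree $D$ has only $D+1$ coefficients. It gives no saving for planes.

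\begin{ques}
For fixed $d\geq2$, can $b_q(k,k-d)$ be $o(kq^{k-d})$ when $q$ and $k\leq q$ both tend to infinity?
\end{ques}

Finally, it remains open whether $b_p^*(3,1)=(3-o(1))p$ for primes $p$.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{ABNR} G. N. Alfarano, M. Borello, A. Neri and A. Ravagnani. Three combinatorial perspectives on minimal codes. \textit{SIAM J. Discrete Math.} 36, 2022.
\bibitem{AP} Y. Aubry and M. Perret. A Weil theorem for singular curves. In \textit{Arithmetic, Geometry and Coding Theory}. De Gruyter, 1996.
\bibitem{Ball} S. Ball. Multiple blocking sets and arcs in planes. \textit{J. London Math. Soc.} 54, 1996.
\bibitem{BallSurvey} S. Ball. The polynomial method in Galois geometries. In \textit{Current Research Topics in Galois Geometry}. Nova, 2011.
\bibitem{BallSerra} S. Ball and O. Serra. Punctured combinatorial Nullstellens\"atze. \textit{Combinatorica} 29, 2009.
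\bibitem{BDGP} A. Bishnoi, J. D'haeseleer, D. Gijswijt and A. Potukuchi. Blocking sets, minimal codes and trifferent codes. \textit{J. London Math. Soc.} 109, 2024.
\bibitem{Blokhuis} A. Blokhuis. On the size of a blocking set in $\PG(2,p)$. \textit{Combinatorica} 14, 1994.
\bibitem{BS} A. E. Brouwer and A. Schrijver. The blocking number of an affine space. \textit{J. Combin. Theory Ser. A} 24, 1978.
\bibitem{Carne} T. K. Carne. A transmutation formula for Markov chains. \textit{Bull. Sci. Math.} 109, 1985.
\bibitem{CH} B. Csajb\'ok and T. H\'eger. Double blocking sets of size $3q-1$ in $\PG(2,q)$. \textit{European J. Combin.} 78, 2019.
\bibitem{FrT} J. Friedman and J.-P. Tillich. Generalized Alon--Boppana theorems and error-correcting codes. \textit{SIAM J. Discrete Math.} 19, 2005.
\bibitem{FT} J. F\"uhrer and V. Taranchuk. Large line-free sets and their applications. arXiv:2403.18611.
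\bibitem{GRSZ} Z. Guo, R. Raj, C. Shangguan and Z. Zhang. Explicit rank extractors and subspace designs via function fields, with applications to strong blocking sets. arXiv:2604.13431.
\bibitem{Jamison} R. E. Jamison. Covering finite fields with cosets of subspaces. \textit{J. Combin. Theory Ser. A} 22, 1977.
\bibitem{Kovacs} B. Kov\'acs. A superlinear improvement on line-free sets in $\F_p^3$. arXiv:2605.23437.
\bibitem{MRRW} R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities. \textit{IEEE Trans. Inform. Theory} 23, 1977.
\bibitem{NS} M. Navon and A. Samorodnitsky. Linear programming bounds for codes via a covering argument. \textit{Discrete Comput. Geom.} 41, 2009.
\bibitem{Stam} A. J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \textit{Inform. Control} 2, 1959.
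\bibitem{Szonyi} T. Sz\H{o}nyi. Blocking sets in Desarguesian affine and projective planes. \textit{Finite Fields Appl.} 3, 1997.
\bibitem{Turnwald} G. Turnwald. On Schur's conjecture. \textit{J. Austral. Math. Soc. Ser. A} 58, 1995.
\end{thebibliography}}

\end{document}
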